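\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\frt}{\mathfrak{t}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caB}{\mathcal{B}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\caT}{\mathcal{T}}
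\newcommand{\DI}{\mathrm{DI}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Pb}{\overline{P}}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}

\title[Dirac index via wedge products]{Dirac index of some unitary representations of $Sp(2n,\bbR)$ and $SO^*(2n)$ via wedge products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be $Sp(2n,\bbR)$ or $SO^*(2n)$. We give a short proof of the formulas of Dong and Wong for the Dirac index of the modules of $G$ that are cohomologically induced, in the weakly fair range, from unitary characters and a unipotent representation. The index is read off from a wedge product of linear factors, and the multiplicities come from the binomial theorem. The index of the unipotent representation is computed directly from its $K$-types. No Dirac cohomology calculation and no translation principle is needed.
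\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected linear reductive Lie group with maximal compact subgroup $K$, and suppose that a maximal torus $T$ of $K$ is a Cartan subgroup of $G$. Write $\frg=\frk\oplus\frp$ for the complexified Cartan decomposition and $\Spin_G$ for the spin module of $\frp$. For a $(\frg,K)$ module $\pi$, Parthasarathy's Dirac operator $D$ \cite{Pa} acts on $\pi\otimes\Spin_G$. Vogan \cite{Vog97} attached to it the \emph{Dirac cohomology}
$$
H_D(\pi)=\operatorname{Ker}D/(\operatorname{Ker}D\cap\operatorname{Im}D),
$$
a module for the spin double cover $\widetilde K$ of $K$. Huang and Pand\v zi\'c \cite{HP} proved that, when it is non-zero, it determines the infinitesimal character of an irreducible $\pi$.

Fix positive roots $\Delta^+(\frk,\frt)\cup\Delta^+(\frp,\frt)$, with half sums $\rho_c$ and $\rho_n$. Then $\Spin_G=\bigwedge\frp^+\otimes\bbC_{-\rho_n}$ splits into an even part $\Spin_G^+$ and an odd part $\Spin_G^-$, and $H_D(\pi)$ splits accordingly. The \emph{Dirac index} is $\DI(\pi)=H_D^+(\pi)-H_D^-(\pi)$. Another choice of $\Delta^+(\frp,\frt)$ changes it by a sign at most. If $\pi$ is admissible and has an infinitesimal character, then by \cite[Proposition 3.12]{MPV}
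\begin{equation}\label{eq-index}
\DI(\pi)=\pi\otimes\Spin_G^+-\pi\otimes\Spin_G^-.
\end{equation}

From now on $G=G_n$ is $Sp(2n,\bbR)$ or $SO^*(2n)$. Dong and Wong \cite{DW} computed the Dirac index of Vogan's unitary modules $\caL_S(Z)$ \cite[Section 8]{Vog84}, where $Z$ is a product of unitary characters and a unipotent representation $\pi_u$. Their main formulas are Theorem 5.15, Corollary 5.16 and Theorem 5.19 of \cite{DW}. The proof starts from the Dirac cohomology of $\pi_u$. For $Sp(2n,\bbR)$ this was found by Barbasch and Pand\v zi\'c \cite{BP} through a case analysis of PRV components, extending the work \cite{HPP} on Wallach representations; see also \cite{BPT} for the index. The proof in \cite{DW} then finds the sign of every $\widetilde K$-type, induces in the good range using \cite{DW2}, adapts the translation principle of \cite{MPV} to a singular starting point, and compares signs to exclude cancellation.

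We prove these formulas by a direct calculation. Since $K=U(n)$, a virtual $\widetilde K$-module is an element of an exterior power of $\bbC[z^{\pm1/2}]$. Every coordinate $c$ of the infinitesimal character, apart from a fixed central block, turns out to contribute one factor $z^{-c}+tz^c$, where the variable $t$ records the factor of the Levi subgroup it comes from. A repeated coordinate therefore contributes
\begin{equation}\label{eq-two}
(z^{-c}+tz^c)\wedge(z^{-c}+t'z^c)=(t'-t)\,z^{-c}\wedge z^c .
\end{equation}
This accounts for both the binomial coefficients of \cite{DW} and the absence of cancellation. The result, Theorem \ref{thm-main}, holds for all values of the inducing characters.

Besides \eqref{eq-index}, we quote only the $K$-types of the representations $\pi_u$, the Blattner formula with Kostant's theorem, and Vogan's vanishing theorem. Several of the tools are old. It is classical that \eqref{eq-index} is the numerator of the character on $T$ (see \cite{BPT}). Proposition \ref{prop-ind} is a form of the known compatibility of the index with cohomological induction (compare \cite[Section 4]{DW2}). Summing alternants by Pfaffians goes back to de Bruijn \cite{dB}; see also \cite{St}. Lemma \ref{lem-key} evaluates a Pfaffian of the kind studied in \cite{IOTZ}, and it amounts to the index of Wallach representations, known from \cite{HPP}. We prove both statements in full. Our contribution is the reduction of all the $\pi_u$ to this one lemma, together with the factorization just described.

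Section \ref{sec-pre} sets up the exterior algebra and proves these two statements. Sections \ref{sec-sp} and \ref{sec-so} treat the unipotent representations of $Sp(2n,\bbR)$ and $SO^*(2n)$. They are independent, and the second is the quickest illustration of the method. Section \ref{sec-general} contains the main theorem.

\section{Preliminaries}\label{sec-pre}

We take $\Delta^+(\frk,\frt)=\{e_i-e_j\mid i<j\}$. The set $\Delta^+(\frp,\frt)$ consists of the $e_i+e_j$, with $i\le j$ for $Sp(2n,\bbR)$ and $i<j$ for $SO^*(2n)$. Put $x_i=e^{e_i}$. We write $\bbN=\{0,1,2,\dots\}$ and use $[t^p]$ for the coefficient of $t^p$. A binomial coefficient $\binom ab$ is zero unless $0\le b\le a$.

\subsection{Dirac index}
Let $\caE^n$ be the space of antisymmetric formal series in $x_1^{\pm1/2},\dots,x_n^{\pm1/2}$, with no condition on the support. For $f\in\caE^n$ and $g\in\caE^{n'}$ put
$$
f\wedge g=\sum_{\gamma\in S_{n+n'}/(S_n\times S_{n'})}\det(\gamma)\,\gamma\big(f(x_1,\dots,x_n)\,g(x_{n+1},\dots,x_{n+n'})\big).
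$$
This makes sense because the two series involve different variables. The product is associative and graded commutative. We write elements of $\caE^1$ in the variable $z$, so that $f_1\wedge\dots\wedge f_n=\det(f_j(x_i))$. For $\omega\in\caE^2$ put $\omega^{(k)}=\omega^{\wedge k}/k!$. We shall use
\begin{gather*}
y=z+z^{-1},\qquad \xi=z^{-1}-z,\qquad y_i=x_i+x_i^{-1},\\
V_d=z^{\frac{d-1}2}\wedge z^{\frac{d-3}2}\wedge\dots\wedge z^{-\frac{d-1}2},\qquad
Q_n=\prod_{1\le i<j\le n}\big((x_ix_j)^{-1/2}-(x_ix_j)^{1/2}\big).
\end{gather*}
Vandermonde's formula gives
\begin{equation}\label{eq-vdm}
Q_nV_n=\prod_{i<j}(y_j-y_i)=y^0\wedge y^1\wedge\dots\wedge y^{n-1}.
\end{equation}
For $f\in\caE^n$ put $f^\xi=\xi(x_1)\cdots\xi(x_n)f$. Then $(f\wedge g)^\xi=f^\xi\wedge g^\xi$. For a finite set $\caC$ of integers, taken in increasing order, put
$$
F_\caC(t)=\bigwedge_{c\in\caC}(z^{-c}+tz^c).
$$

Let $E_\mu$ be the $\widetilde K$-type of highest weight $\mu$, and put $\widetilde E_\nu=z^{\nu_1}\wedge\dots\wedge z^{\nu_n}$. The \emph{numerator} of a virtual admissible module $\pi=\sum m_\mu E_\mu$ is $N(\pi)=\sum m_\mu\widetilde E_{\mu+\rho_c}$. By Weyl's character formula, tensoring with a finite-dimensional module multiplies the numerator by the character of that module. The character of $\Spin_G^+-\Spin_G^-$ is $Q_G=\prod_{\alpha\in\Delta^+(\frp,\frt)}(e^{-\alpha/2}-e^{\alpha/2})$. We identify $\DI(\pi)$ with its numerator. Then \eqref{eq-index} reads
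\begin{equation}\label{eq-DI}
\DI(\pi)=Q_G\,N(\pi)=\begin{cases}Q_n\,N(\pi)^\xi&\text{for }Sp(2n,\bbR),\\ Q_n\,N(\pi)&\text{for }SO^*(2n).\end{cases}
\end{equation}
For example, by \eqref{eq-vdm} the trivial representation of $Sp(2n,\bbR)$ has index $\xi\wedge\xi y\wedge\dots\wedge\xi y^{n-1}=F_{\{1,\dots,n\}}(-1)$.

\subsection{Cohomologically induced modules}
Let $\frq=\frl\oplus\fru$ be the $\theta$-stable parabolic subalgebra defined by
$$
H=(l^{p_l},\dots,1^{p_1},0^m,(-1)^{q_1},\dots,(-l)^{q_l}),
$$
where exponents denote repetition. Its Levi subgroup is $L=U(p_l,q_l)\times\dots\times U(p_1,q_1)\times G_m$. Let
\begin{equation}\label{eq-Z}
Z=\bbC_{\lambda_l}\boxtimes\dots\boxtimes\bbC_{\lambda_1}\boxtimes\pi_u ,
\end{equation}
where $\bbC_{\lambda_i}=\det^{\lambda_i}$ and $\pi_u$ is an irreducible Harish-Chandra module of $G_m$. The weight $\lambda$ of the character has entries $\pm\lambda_i$ where $H$ has entries $\pm i$. Following \cite{DW}, the \emph{chain} $\caC_i$ is the set of $p_i+q_i$ consecutive integers whose largest element is
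$$
\lambda_i+\rho_1-\sum_{j>i}(p_j+q_j).
$$
Here $\rho_1=n$ for $Sp(2n,\bbR)$ and $\rho_1=n-1$ for $SO^*(2n)$. Thus $\caC_i$ is the part of the infinitesimal character of $Z$, shifted by $\rho(\fru)$, that belongs to $U(p_i,q_i)$.

Let $\caL_j$ be the cohomological induction functors of \cite{KV}, let $S=\dim(\fru\cap\frk)$, and put $\caL(Z)=\sum_j(-1)^j\caL_{S-j}(Z)$. Suppose that $\pi_u$ is unitary and weakly unipotent, and that $Z$ is \emph{weakly fair}, meaning that $\langle\lambda+\rho(\fru),\alpha\rangle\ge0$ for all roots $\alpha$ of $\fru$. Then $\caL_j(Z)=0$ for $j\ne S$, and $\caL_S(Z)$ is unitary (\cite[Proposition 8.17]{Vog84}, \cite[Chapter XII]{KV}). These are the modules studied in \cite{DW}, and for them
\begin{equation}\label{eq-fair}
\caL(Z)=\caL_S(Z).
\end{equation}

\begin{prop}\label{prop-ind}
For every $Z$ as in \eqref{eq-Z}, with a sign depending only on $\frq$,
$$
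\DI(\caL(Z))=\pm[t_1^{p_1}\cdots t_l^{p_l}]\;F_{\caC_1}(t_1)\wedge\dots\wedge F_{\caC_l}(t_l)\wedge\DI(\pi_u).
$$
\end{prop}

\begin{proof}
Put $Y=Z\otimes\operatorname{Sym}(\fru\cap\frp)\otimes\bbC_{2\rho(\fru\cap\frp)}$. It is $L\cap K$-admissible, since $H$ is a scalar on $Z$ and is positive on $\fru$. The generalized Blattner formula (\cite[Theorem 6.3.12]{Vog81}, \cite[Chapter V]{KV}) says that the multiplicity of $E_\mu$ in $\caL(Z)$ is
$$
\sum_j(-1)^j\dim\operatorname{Hom}_{L\cap K}\big(H^j(\fru\cap\frk,E_\mu),Y\big).
$$
By Kostant's theorem \cite{Ko}, $H^j(\fru\cap\frk,E_\mu)$ is multiplicity free, and its highest weights are the $L\cap K$-dominant weights $\gamma(\mu+\rho_c)-\rho_c$ with $\gamma\in S_n$ of length $j$. So an $L\cap K$-type of $Y$ with highest weight $\nu$ contributes $\widetilde E_{\nu+\rho_c}$ to $N(\caL(Z))$. If $N_L$ and $Q_L$ denote the analogues of $N$ and $Q_G$ for $L$, this says
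$$
N(\caL(Z))=\sum_{\gamma\in S_n/W(\frl\cap\frk,\frt)}\det(\gamma)\,\gamma\big(e^{\rho(\fru\cap\frk)}N_L(Y)\big).
$$
Now $Q_G$ is $S_n$-invariant and equals $\pm Q_L\,e^{-\rho(\fru\cap\frp)}\prod_{\alpha\in\Delta(\fru\cap\frp)}(1-e^\alpha)$. The last product cancels the symmetric algebra, so
\begin{equation}\label{eq-alt}
\DI(\caL(Z))=\pm\sum_\gamma\det(\gamma)\,\gamma\big(e^{\rho(\fru)}Q_LN_L(Z)\big).
\end{equation}

The expression in parentheses is a product over the factors of $L$, and the factor $G_m$ gives $\DI(\pi_u)$. By Weyl's denominator formula, $U(p_i,q_i)$ gives, up to sign, the determinant with $p_i$ rows $(x_a^c)_{c\in\caC_i}$ and $q_i$ rows $(x_b^{-c})_{c\in\caC_i}$. Expand it along the first $p_i$ rows. The alternation in \eqref{eq-alt} turns products into wedge products, so it turns this expansion into
$$
\sum_{I\subseteq\caC_i,\ |I|=p_i}\operatorname{sgn}(I)\bigwedge_{c\in I}z^c\wedge\bigwedge_{c\in\caC_i\setminus I}z^{-c}=[t^{p_i}]F_{\caC_i}(t),
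$$
where $\operatorname{sgn}(I)$ is the sign of the shuffle moving $I$ to the front.
\end{proof}

\subsection{A Pfaffian identity}
For $c\in\frac12\bbZ$ put
$$
\Omega_c=\sum_{j\in c+\bbN}z^{j+1}\wedge z^j=(x_1x_2)^c\,\frac{x_1-x_2}{1-x_1x_2}\in\caE^2 ,
$$
where the fraction is expanded in powers of $x_1x_2$. Let $\overline f(x_1,\dots,x_n)=f(x_n^{-1},\dots,x_1^{-1})$. This operation reverses wedge products and replaces $z$ by $z^{-1}$.

The series $f\in\caE^n$ with $Q_nf=0$, for varying $n$, span an ideal: indeed $Q_n$, written in any $n$ of the variables, divides $Q_{n+n'}$. Write $\sim$ for congruence modulo this ideal. The series $\Ob_c+\Omega_{-c}=(x_1-x_2)\sum_{j\in\bbZ}(x_1x_2)^{j-c}$ is killed by $1-x_1x_2$. Hence
\begin{equation}\label{eq-flip}
\Ob_c\sim-\Omega_{-c}.
\end{equation}
This relation will remove all series that are infinite in the negative direction. What remains is evaluated by the next lemma. For $2j+1\le n$ put
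$$
\Phi_j(t)=V_{2j+1}\wedge F_{\{j+1,\dots,n-j-1\}}(t)\in\caE^n[t].
$$

\begin{lemma}\label{lem-key}
Let $n=d+2k$, $h=\frac{d+1}2$ and $\Omega=\frac12(\Omega_{h-1}+\Omega_h)$.
\begin{itemize}
\item[(a)] If $d\ge1$ and $k\ge0$, then $Q_n\big(\Omega_{h-1}^{(k)}\wedge V_d\big)=\Phi_k(1)$.
\item[(b)] If $d\ge0$ and $k\ge1$, then $Q_n\big(\Omega^{(k)}\wedge V_d^\xi\big)=\frac12\Phi_{k-1}(-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $e=0$ in case (a) and $e=1$ in case (b). Fix $d$. For $k\ge0$ let $\Psi_k$ be the left side, and let
$$
W_k=\bigwedge_{j=0}^{k-1}(y^j\wedge\xi y^j)\wedge\bigwedge_{j=k}^{k+d-1}\xi^ey^j .
$$
Column operations replace $y^j$ by $z^{-j}+z^j$ and $\xi y^{j-1}$ by $z^{-j}-z^j$ for $j\ge1$. We have $(z^{-j}-z^j)\wedge(z^{-j}+z^j)=2z^{-j}\wedge z^j$ and $V_{2j-1}\wedge z^{-j}\wedge z^j=V_{2j+1}$. So $W_k$ is $2^k$ times the right side, and it suffices to prove $2^k\Psi_k=W_k$. For $k=0$ this follows from \eqref{eq-vdm}. Let $k\ge1$ and argue by induction.

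Each term of the wedge product in $\Psi_k$ has $k$ denominators $1-x_ix_j$, and these are distinct factors of $Q_n$. So $\Psi_k$ is a Laurent polynomial in the $x_i$, and we may compute with rational functions. Set $x_2^{1/2}=x_1^{-1/2}$. Only the terms with denominator $1-x_1x_2$ survive. Moreover $Q_2\Omega_c$ becomes $x_1-x_1^{-1}$ for every $c$, and $Q_2(x_1,x_i)Q_2(x_2,x_i)$ becomes $y_i-y_1$. Therefore
$$
\Psi_k(x_1,x_1^{-1},x_3,\dots,x_n)=(x_1-x_1^{-1})\prod_{i\ge3}(y_i-y_1)\cdot\Psi_{k-1}(x_3,\dots,x_n).
$$
Replacing $y$ by $y-y_1$ does not change the determinant $W_k$, and it makes the first two rows vanish outside the first two columns. So $W_k$ satisfies the same recursion with an extra factor $2$. By induction $R=2^k\Psi_k-W_k$ vanishes on $x_1x_2=1$. Being antisymmetric, $R$ is divisible by $\prod_{i<j}(y_j-y_i)$.

Now compare degrees. Let $x_1$ tend to $0$ or $\infty$ in a term of the wedge product in $\Psi_k$. The factor containing $x_1$ is $O(\max(|x_1|,|x_1|^{-1})^{h-1+e})$. The exponents of $x_1$ in $Q_n$ are at most $\frac{n-1}2$ in absolute value. So those in $\Psi_k$ are at most $n-k-1+e$ in absolute value, and the same bound holds for $W_k$. But $\prod_{i<j}(y_j-y_i)$ involves both $x_1^{n-1}$ and $x_1^{-(n-1)}$. Hence $R=0$ if $k>e$.

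If $k=e=1$, the same bounds show that $R$ is a constant multiple of $\prod_{i<j}(y_j-y_i)$. Put $(x_1,x_2)=(1,-1)$, where this product is non-zero. Both $\Psi_1$ and $W_1$ vanish there, because $\xi(\pm1)=0$ and $\Omega$ has the factor $1+x_1x_2$. So $R=0$ again.
\end{proof}

\section{Dirac index of unipotent representations of $Sp(2n,\bbR)$}\label{sec-sp}

The $K$-types in this section are multiplicity free, and are taken from \cite[Sections 2.2 and 2.3]{BP}. Their numerators are built from the series
$$
P_r(c)=\sum z^{c_1}\wedge\dots\wedge z^{c_r},
$$
summed over $c_1>\dots>c_r\ge c$ with $c_i\in c+r-i+2\bbZ$.

\begin{lemma}\label{lem-P}
Let $r=2a+\delta$ with $\delta\in\{0,1\}$. Then
$$
P_r(c)^\xi=\Omega_{c-1}^{(a)}\wedge(z^{c-1})^{\wedge\delta},\qquad
\Pb_r(c)^\xi\sim(-1)^{a+\delta}\,\Omega_{1-c}^{(a)}\wedge(z^{1-c})^{\wedge\delta}.
$$
\end{lemma}

\begin{proof}
Put $f_j=z^j+z^{j+2}+\cdots$ and $\omega_c=\sum_{j\in c+2\bbN}f_{j+1}\wedge z^j$. Fix $c_2,c_4,\dots$ and sum over $c_1,c_3,\dots$. The odd positions become $f_{c_2+1}$, $f_{c_4+1}-f_{c_2+1}$, and so on; for odd $r>1$ the last one is $f_c-f_{c_{r-1}+1}$. Column operations remove the subtracted terms. Thus
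$$
P_{2a}(c)=\omega_c^{(a)},\qquad P_{2a+1}(c)=\omega_{c+1}^{(a)}\wedge f_c.
$$
Since $\xi f_j=z^{j-1}$, we have $\omega_c^\xi=\sum_{j\in c+2\bbN}z^j\wedge(z^{j-1}-z^{j+1})=\Omega_{c-1}$. Together with $\Omega_c\wedge z^{c-1}=\Omega_{c-1}\wedge z^{c-1}$, this gives the first formula. The second follows from $\overline\xi=-\xi$ and \eqref{eq-flip}.
\end{proof}

\subsection{The modules $X(r,s;\epsilon,\eta)$}
Let $2\le r+s=2k\le n$ and $\epsilon,\eta\in\{0,1\}$, with $\epsilon=0$ if $r=0$ and $\eta=0$ if $s=0$. The module $X(r,s;\epsilon,\eta)$ is the theta lift of a character of $O(r,s)$. Its $K$-types are
$$
(\tfrac{r-s}2,\dots,\tfrac{r-s}2)+(2a_1+\epsilon,\dots,2a_r+\epsilon,0,\dots,0,-2b_s-\eta,\dots,-2b_1-\eta),
$$
for integers $a_1\ge\dots\ge a_r\ge0$ and $b_1\ge\dots\ge b_s\ge0$.

\begin{thm}\label{thm-sp}
Put $X=X(r,s;\epsilon,\eta)$ and $\Phi=\Phi_{k-1}$. If $(r,s)=(2a,2b)$, then
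$$
(-1)^b\,\DI(X)=\binom{k-1}{a-1}\frac{\Phi(-1)+(-1)^\epsilon\Phi(1)}2+\binom{k-1}{b-1}\frac{\Phi(-1)-(-1)^{n+\eta}\Phi(1)}2 .
$$
If $(r,s)=(2a+1,2b+1)$, then $\DI(X)=(-1)^{b+\eta}\binom{k-1}a\Phi(1)$ when $\epsilon+\eta\equiv n\pmod 2$, and $\DI(X)=0$ otherwise.
\end{thm}

\begin{proof}
Let $d=n-2k$, and let $h$ and $\Omega$ be as in Lemma \ref{lem-key}. Adding $\rho_c$ to the highest weights gives $N(X)=P_r(h+\epsilon)\wedge V_d\wedge\Pb_s(h+\eta)$. Write $(r,s)=(2a+\delta,2b+\delta)$. By Lemma \ref{lem-P},
\begin{equation}\label{eq-NX}
N(X)^\xi\sim(-1)^{b+\delta}\,\Omega_{h+\epsilon-1}^{(a)}\wedge\Omega_{1-h-\eta}^{(b)}\wedge(z^{h+\epsilon-1})^{\wedge\delta}\wedge V_d^\xi\wedge(z^{1-h-\eta})^{\wedge\delta}.
\end{equation}

The factors of $V_d^\xi$ are the $z^{c-1}-z^{c+1}$ with $c\in h+\bbZ$ and $|c|\le h-1$. So in a product containing $V_d^\xi$, a monomial $z^c$ with $c\in h+\bbZ$ and $|c|\le h$ may be replaced by $z^h$ if $h-c$ is even, and by $z^{h-1}$ if $h-c$ is odd. Put $\sigma=z^h\wedge z^{h-1}$, so that $\sigma\wedge\sigma=0$ and $\sigma\wedge V_d^\xi=V_{d+2}$. Since $\Omega_h=\Omega-\frac12\sigma$ and $\Omega_{c-1}=\Omega_c+z^c\wedge z^{c-1}$, we may replace $\Omega_c$ by $\Omega-\frac12(-1)^{h-c}\sigma$ for the same values of $c$. The first two factors of \eqref{eq-NX} then become
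\begin{equation}\label{eq-binom}
\big(\Omega+\tfrac12(-1)^\epsilon\sigma\big)^{(a)}\wedge\big(\Omega-\tfrac12(-1)^{n+\eta}\sigma\big)^{(b)} .
\end{equation}
Lemma \ref{lem-key}(b), and Lemma \ref{lem-key}(a) for the pair $(d+2,k-1)$, give
$$
Q_n\big(\Omega^{(k)}\wedge V_d^\xi\big)=\tfrac12\Phi(-1),\qquad Q_n\big(\Omega^{(k-1)}\wedge\sigma\wedge V_d^\xi\big)=\Phi(1).
$$

If $\delta=0$, then \eqref{eq-binom} equals
$$
\binom ka\Omega^{(k)}+\frac12\left((-1)^\epsilon\binom{k-1}{a-1}-(-1)^{n+\eta}\binom{k-1}{b-1}\right)\Omega^{(k-1)}\wedge\sigma,
$$
and we conclude by Pascal's rule. If $\delta=1$, the last three factors of \eqref{eq-NX} multiply to $(-1)^{\eta+1}\sigma\wedge V_d^\xi$ when $\epsilon+\eta\equiv n$, and to zero otherwise. In a product with $\sigma$, \eqref{eq-binom} reduces to $\binom{k-1}a\Omega^{(k-1)}$.
\end{proof}

\subsection{The modules $X'(r,s;\epsilon,\eta)$}
Let $n=2k-1$ and $r+s=2k$. Here $(\epsilon,\eta)$ is $(1,0)$, $(0,1)$ or $(0,0)$, and only the last is allowed if $rs=0$. Adding $\rho_c$ to the $K$-types listed in \cite[Section 2.3]{BP} gives, with $P_{-1}=0$,
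\begin{align*}
N(X'(r,s;1,0))&=P_r(1)\wedge\Pb_{s-1}(1),\\
N(X'(r,s;0,1))&=P_{r-1}(1)\wedge\Pb_s(1),\\
N(X'(r,s;0,0))&=P_r(0)\wedge\Pb_{s-1}(1)+P_{r-1}(1)\wedge\Pb_s(2).
\end{align*}

\begin{thm}\label{thm-spprime}
We have $\DI(X'(r,s;\epsilon,\eta))=\pm M V_n$, where $M=\binom{k-1}{\lfloor(r-\eta)/2\rfloor}$ if $\epsilon+\eta=1$. If $\epsilon=\eta=0$, then $M=\binom k{r/2}$ for even $r$ and $M=0$ for odd $r$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem-P}. Each product contains one factor $z^0$ or $z^{-1}$, so $\Omega_{-1}$ may be replaced by $\Omega_0$. Put $\Theta=\Omega_0^{(k-1)}\wedge z^0$. Lemma \ref{lem-key}(a) with $d=1$ gives $Q_n\Theta=V_n$. If $\epsilon+\eta=1$, the product is $\pm M\Theta$. Let $\epsilon=\eta=0$. For $(r,s)=(2a,2b)$ the two summands give $(-1)^b\binom{k-1}a\Theta$ and $(-1)^b\binom{k-1}{a-1}\Theta$. For $(r,s)=(2a+1,2b+1)$ they give $\binom{k-1}a\Omega_0^{(k-1)}\wedge z^{-1}$ with opposite signs.
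\end{proof}

\section{Dirac index of unipotent representations of $SO^*(2n)$}\label{sec-so}

Let $r+s=k$ with $0\le2k<n$. Let $X(r,s)$ be the theta lift of the trivial representation of $Sp(r,s)$; thus $X(0,0)$ is trivial. Its $K$-types have multiplicity one, and they are
$$
(r-s,\dots,r-s)+(a_1,a_1,\dots,a_r,a_r,0,\dots,0,-b_s,-b_s,\dots,-b_1,-b_1),
$$
for integers $a_1\ge\dots\ge a_r\ge0$ and $b_1\ge\dots\ge b_s\ge0$. This is a case of the known $K$-spectrum of stable range lifts \cite{Zh,LM}, in the form recalled in \cite[Section 4.2]{DW}.

\begin{thm}\label{thm-so}
We have $\DI(X(r,s))=(-1)^s\binom kr\Phi_k(1)$.
\end{thm}

\begin{proof}
Let $d=n-2k\ge1$ and $h=\frac{d+1}2$. Adding $\rho_c$ turns each pair of equal coordinates into a term $z^{j+1}\wedge z^j$, and two such terms that overlap multiply to zero. Hence, by \eqref{eq-flip},
$$
N(X(r,s))=\Omega_h^{(r)}\wedge V_d\wedge\Ob_h^{(s)}\sim(-1)^s\,\Omega_h^{(r)}\wedge\Omega_{-h}^{(s)}\wedge V_d .
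$$
Every $z^{j+1}\wedge z^j$ with $j=-h,\dots,h-1$ shares a factor with $V_d$. So both $\Omega_h$ and $\Omega_{-h}$ may be replaced by $\Omega_{h-1}$. This leaves $(-1)^s\binom kr\Omega_{h-1}^{(k)}\wedge V_d$, and Lemma \ref{lem-key}(a) applies.
\end{proof}

\section{Dirac index for general modules}\label{sec-general}

Let $\pi_u$ be one of the representations of $G_m$ treated above. In every case we have found that
\begin{equation}\label{eq-shape}
\DI(\pi_u)=\sum_wM_w\,[t_0^w]\;V_{|\caK|}\wedge F_\caT(t_0).
\end{equation}
Here $\caK$ is the set of exponents in $V_{|\caK|}$, and $\caK$, $\caT$ and the integers $M_w$ are as follows. Congruences are modulo $2$, and $\ind[\,\cdot\,]$ is $1$ or $0$ as the condition holds or fails.
\begin{itemize}
\item For $X(r,s;\epsilon,\eta)$ we have $\caK=\{1-k,\dots,k-1\}$ and $\caT=\{k,\dots,m-k\}$. If $(r,s)=(2a,2b)$, then
$$
M_w=(-1)^{b+w}\left(\binom{k-1}{a-1}\ind[w\equiv\epsilon]+\binom{k-1}{b-1}\ind[w\not\equiv m+\eta]\right).
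$$
If $(r,s)=(2a+1,2b+1)$, then $M_w=(-1)^{b+\eta}\binom{k-1}a\ind[\epsilon+\eta\equiv m]$.
\item For $X'(r,s;\epsilon,\eta)$ we have $\caK=\{1-k,\dots,k-1\}$, $\caT=\emptyset$ and $M_0=\pm M$, with $M$ as in Theorem \ref{thm-spprime}.
\item For the trivial representation of $Sp(2m,\bbR)$, or if $m=0$, we have $\caK=\emptyset$, $\caT=\{1,\dots,m\}$ and $M_w=(-1)^w$.
\item For $X(r,s)$ we have $\caK=\{-k,\dots,k\}$, $\caT=\{k+1,\dots,m-k-1\}$ and $M_w=(-1)^s\binom{r+s}r$.
\end{itemize}
Note that $|M_w|$ is the multiplicity in $\DI(\pi_u)$ of every $\widetilde K$-type in which exactly $w$ elements of $\caT$ appear with a plus sign.

\begin{thm}\label{thm-main}
Let $G$ be $Sp(2n,\bbR)$ or $SO^*(2n)$, and let $Z$ be as in \eqref{eq-Z}, with $\pi_u$ from the list above.

\textup{(a)} We have
$$
\DI(\caL(Z))=\pm\sum_wM_w\,[t_0^wt_1^{p_1}\cdots t_l^{p_l}]\;V_{|\caK|}\wedge F_\caT(t_0)\wedge F_{\caC_1}(t_1)\wedge\dots\wedge F_{\caC_l}(t_l).
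$$

\textup{(b)} Suppose that the chains $\caC_i$ are pairwise disjoint sets of positive integers that do not meet $\caK$. Put
$$
\caR_i=\caC_i\cap\caT,\qquad\caA_i=\caC_i\setminus\caT,\qquad\caB=\caT\setminus\textstyle\bigcup_i\caR_i .
$$
Given partitions $\caA_i=\caA_i^+\amalg\caA_i^-$ and $\caB=\caB^+\amalg\caB^-$, let $\nu$ be the decreasing sequence formed by $\caK$, $\caB^+$, $-\caB^-$ and all the $\caA_i^+$, $-\caA_i^-$, $\caR_i$, $-\caR_i$. Then the coefficient of $\widetilde E_\nu$ in $\DI(\caL(Z))$ is
\begin{equation}\label{eq-mult}
\pm M_w\prod_{i=1}^l\binom{|\caR_i|}{p_i-|\caA_i^+|},\qquad\text{where}\quad w=|\caB^+|+\sum_{i=1}^l\big(q_i-|\caA_i^-|\big).
\end{equation}
It is zero unless $p_i\ge|\caA_i^+|$ and $q_i\ge|\caA_i^-|$ for all $i$. No other $\widetilde K$-types occur.

For Vogan's weakly fair modules, both statements hold with $\caL_S(Z)$ in place of $\caL(Z)$.
\end{thm}

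\begin{proof}
Part (a) is Proposition \ref{prop-ind} combined with \eqref{eq-shape}, and the last assertion is \eqref{eq-fair}.

For (b), apply \eqref{eq-two} to each $c\in\caR_i$. Up to sign, the wedge product in (a) becomes
$$
\prod_i(t_0-t_i)^{|\caR_i|}\cdot V_{|\caK|}\wedge\bigwedge_i\bigwedge_{c\in\caR_i}(z^{-c}\wedge z^c)\wedge F_\caB(t_0)\wedge\bigwedge_iF_{\caA_i}(t_i).
$$
Only the stated $\widetilde E_\nu$ occur here, and the coefficient of $\widetilde E_\nu$ is
$$
\pm\,t_0^{|\caB^+|}\prod_it_i^{|\caA_i^+|}(t_0-t_i)^{|\caR_i|}.
$$
We have $|\caR_i|=(p_i-|\caA_i^+|)+(q_i-|\caA_i^-|)$. So by the binomial theorem the coefficient of $t_1^{p_1}\cdots t_l^{p_l}$ is the single monomial $\pm\prod_i\binom{|\caR_i|}{p_i-|\caA_i^+|}\,t_0^w$, with $w$ as in \eqref{eq-mult}.
\end{proof}

The interlaced chains of \cite[Section 5]{DW} satisfy the hypothesis of (b), with $\caA_i=\emptyset$ for $i<l$. There $\caA_l$ is called $\caA$, and $\caB$ is the union of the gaps $\caB_1,\dots,\caB_l$. We therefore obtain the main results of that paper.

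\begin{cor}[{\cite[Theorem 5.15, Corollary 5.16, Theorem 5.19]{DW}}]\label{cor-DW}
Let $\caL_S(Z)$ be a weakly fair module as in Theorem \ref{thm-main}\textup{(b)}, with $\caA_i=\emptyset$ for $i<l$. The multiplicity of $\widetilde E_\nu$ in $\DI(\caL_S(Z))$ is zero unless $p_l\ge|\caA_l^+|$ and $q_l\ge|\caA_l^-|$. In that case it equals
$$
|M_w|\binom{|\caR_l|}{p_l-|\caA_l^+|}\prod_{i=1}^{l-1}\binom{p_i+q_i}{p_i},\qquad w=|\caB^+|-|\caA_l^-|+\sum_{i=1}^lq_i .
$$
For $\pi_u=X(r,s)$ the first factor is $\binom{r+s}r$. For $\pi_u=X(r,s;\epsilon,\eta)$ it is the multiplicity in $\DI(\pi_u)$ of
$$
\widetilde E_{(m-k,\dots,m-k-w+1;\ k-1,\dots,1-k;\ -k,\dots,-(m-k-w))}.
$$
Equivalently, the multiplicity of $\widetilde E_\nu$ is the sum, over all partitions $\caR_i=\mathcal M_i\amalg\mathcal N_i$ with $|\mathcal M_i|=q_i-|\caA_i^-|$, of the multiplicity in $\DI(\pi_u)$ of the $\widetilde K$-type formed by $\caK$, $\caB^+$, $-\caB^-$ and all the $\mathcal M_i$, $-\mathcal N_i$.
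\end{cor}

\begin{proof}
Only the last sentence needs comment. Each term of that sum equals $|M_w|$, and the product of binomial coefficients counts the terms.
\end{proof}

\begin{example}
The following module of $Sp(22,\bbR)$ is Example 5.17 of \cite{DW}. Take $L=U(1,2)\times Sp(16,\bbR)$, $\lambda_1=-6$ and $\pi_u=X(4,2;0,0)$. Then $\caC_1=\caT=\{3,4,5\}$, so only the trivial $\widetilde K$-type can occur. We have $[t_1](t_0-t_1)^3=-3t_0^2$ and $|M_2|=2$. Hence the index is $\pm6E_0$.
\end{example}

\begin{remark}
Part (a) of Theorem \ref{thm-main} also settles the remaining configurations of chains. A chain that meets $\caK$ makes the index zero, and so do three linear factors with the same value of $|c|$. Two factors with the same $|c|\ne0$ give a $2\times2$ determinant times $z^{-c}\wedge z^c$, as in \eqref{eq-two}. Finally, let $\pi_u$ be the trivial representation of $Sp(2m,\bbR)$, so that we may put $t_0=-1$. An entry $0\in\caC_1$ contributes $(1+t_1)z^0=-(t_0-t_1)z^0$. Thus \eqref{eq-mult} remains true up to sign when $\caC_1$ ends at $0$, provided that $0$ is counted in $\caR_1$ and is listed once in $\nu$; compare \cite[Remark 5.20]{DW}.
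\end{remark}

\end{document}
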